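# Genuine multipartite entanglement detection with uncalibrated measurements: removing the correction term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small measurement errors can make a biseparable state pass a test of genuine multipartite entanglement. For the $n$-qubit Mermin witness, Cao *et al.* showed that a measurement infidelity $\varepsilon$ raises the biseparable bound by a factor of about $1+2\sqrt\varepsilon$. We show that this correction can be removed when the measurements are the same in every round. For all $n\ge3$ we prove a sharp quadratic inequality that uses the same two settings per party and contains no calibration parameter. It detects noisy GHZ states at every visibility above $1/2$, which is optimal for these settings even with perfect devices. No linear witness can do this. We also give a calibration-free version of the fidelity witness for every pure target state, in any local dimension, that keeps the full ideal tolerance to depolarising noise.

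---

Genuine multipartite entanglement (GME) is usually certified with a witness whose biseparable bound is computed for ideal local measurements [1]. Slightly misaligned devices can exceed this bound without any GME [2,3]. Device-independent tests avoid the problem, but they tolerate much less noise [4,5].

Cao *et al.* [6] studied an intermediate model in which each qubit measurement has infidelity at most $\varepsilon$. They found the exact biseparable bound of the Mermin witness. Its correction is independent of the number of qubits, but it is of order $\sqrt\varepsilon$. Qiu, Jiang and Yu later reduced such corrections to order $\varepsilon$ by inserting accurate random phase gates before the measurements [7]. Other works compute corrected bounds by convex optimisation [8,9], or use the knowledge that the devices can generate nonlocal correlations [10]. Moreno *et al.* showed that the problem grows with the local dimension, and asked whether witnesses can be protected without losing much of their power [11].

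The closest precedent for our approach is due to Moroder and Gittsovich [12]. For two parties, they observed that the data obtainable from separable states with unknown measurements of fixed dimension form a nonconvex set. They also showed that for certain two-qubit data the dimension alone is as useful as a full calibration. For many parties, a dimension bound is known to be powerful if all particles are sent to one joint measurement [13].

Here we exploit nonconvexity to detect GME of arbitrarily many particles with local measurements. A misalignment that inflates the Mermin value must also show up in $n$ other correlators. Subtracting their squares restores the ideal bound, with no extra gates. We then prove that this criterion is optimal in three respects, and obtain a similar result for arbitrary target states.

***Theory.—*** Each of $n$ parties holds a qubit and has two measurements with outcomes $\pm1$. They are intended to be the Pauli observables $X$ and $Y$. In reality party $j$ measures $\tilde X_j$ and $\tilde Y_j$, each of the general form $\mu\mathbb 1+\vec a\cdot\vec\sigma$ with $|\mu|+|\vec a|\le1$.

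We call a measurement *unbiased* if $\mu=0$. This allows any misalignment and any symmetric readout noise, and it includes the observables for which the bound of Ref. [6] is derived. A measurement is *$\varepsilon$-close* to the target $\vec n\cdot\vec\sigma$ if its average fidelity $(1+\vec a\cdot\vec n)/2$ is at least $1-\varepsilon$.

We take the measurements to be the same in every round. Fluctuations that are independent of the source and of the other devices are included, since they average to a fixed measurement. A state is biseparable if it is a mixture of states that each factorise across some bipartition, and it is GME otherwise.

Put $B_j=(\tilde X_j+i\tilde Y_j)/2$ and define

$$
m=\langle B_1\cdots B_n\rangle,\qquad m_j=\langle B_1\cdots B_j^\dagger\cdots B_n\rangle . \tag{1}
$$

These are linear combinations of the measured $n$-party correlators. The Mermin value [14] is $2^n\operatorname{Re}m$. With ideal measurements, biseparable states obey $\operatorname{Re}m\le1/4$ [15]. The result of Ref. [6], for $\varepsilon\le(2-\sqrt2)/4$, reads

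$$
\operatorname{Re}m\le\frac{f(\varepsilon)}4,\qquad f(\varepsilon)=1-2\varepsilon+2\sqrt{\varepsilon(1-\varepsilon)} . \tag{2}
$$

To treat unknown biases we need one more observable quantity. Let $m^V$ and $m^V_j$ be the correlators (1) formed from a subset $V$ of the parties. Let $\xi$ be the maximum of $(|m^V|^2+\sum_{j\in V}|m_j^V|^2)^{1/2}$ over all nonempty proper subsets $V$.

Our main result is that, for every $n\ge3$, all biseparable states satisfy

$$
\boxed{\;|m|-\sum_{j=1}^n|m_j|^2\le\frac14\;} \tag{3}
$$

in each of the following cases:

- **(a)** the measurements are unbiased and otherwise arbitrary;
- **(b)** the measurements are completely arbitrary qubit measurements, and $\xi\le1/400$;
- **(c)** the measurements are $\varepsilon$-close to their targets with $n\varepsilon\le1/20$, and $\xi\le1/10$.

Case (a) is proved in Appendix A, and cases (b) and (c) in Appendix B.

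Three remarks are in order. First, consider the noisy Greenberger–Horne–Zeilinger (GHZ) state

$$
\rho_v=v|\mathrm{ghz}_n\rangle\langle\mathrm{ghz}_n|+(1-v)\frac{\mathbb 1}{2^n},\qquad |\mathrm{ghz}_n\rangle=\frac{|0\rangle^{\otimes n}+|1\rangle^{\otimes n}}{\sqrt2}. \tag{4}
$$

Its ideal statistics have $m=v/2$ and $m_j=\xi=0$. By case (b), they certify GME for all $v>1/2$ with no assumption on the measurements beyond the dimension. The bound (2) requires $v>f(\varepsilon)/2\approx1/2+\sqrt\varepsilon$.

Second, a known bias can be subtracted from the outcomes, which leads to case (a). The bias is the mean outcome averaged over two orthogonal input states, so the procedure that estimates $\varepsilon$ in Ref. [6] already provides it.

Third, the test in case (a) is efficient. Choose the settings $x_k\in\{0,1\}$ uniformly at random and call the outcomes $o_k$. Then $m$ is the mean of $\prod_k i^{x_k}o_k$, and $m_j$ is the mean of the same variable times $(-1)^{x_j}$. These variables have unit modulus. After $N$ independent rounds, Markov's inequality shows that, with probability at least $1-\delta$, the error in $m$ is at most $\sqrt{2/(N\delta)}$ and the Euclidean error in $(m_1,\dots,m_n)$ is at most $\sqrt{2n/(N\delta)}$. A fixed violation therefore needs only $O(n)$ rounds.

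***False positives and optimality.—*** In the false positive demonstrated in Ref. [6], the first qubit is uncorrelated with the others. Hence $|m_1|=|m|$, and the left side of (3) is at most $|m|-|m|^2\le1/4$. One could try to hide this signature by mixing states and misaligning several parties. Inequality (3) shows that any such attempt also destroys the false positive.

Appendix C proves the following three statements.

1. The threshold $v=1/2$ is optimal. For $v\le1/2$, a biseparable state reproduces the complete $X,Y$ statistics of $\rho_v$ with perfect measurements.
2. For $n\ge4$, the coefficient $1$ in front of the sum in (3) cannot be lowered in case (a).
3. Nonlinearity is necessary. No linear inequality in the outcome probabilities that is valid for all biseparable states and all $\varepsilon$-close measurements detects the ideal statistics of $\rho_v$ for $v\le f(\varepsilon)/2$.

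Thus (2) is the best linear test of these statistics, and (3) goes beyond all linear tests. The proof of the third statement also shows that our assumption of fixed measurements cannot be dropped. If the misalignment may change from round to round in step with the source, then (2) remains valid and its threshold cannot be improved.

***GME and fidelity for arbitrary target states.—*** We now consider $n\ge2$ particles of dimension $D$ and any pure target $\psi=|\psi\rangle\langle\psi|$. Let $\Lambda$ be its largest squared Schmidt coefficient over all bipartitions. The ideal fidelity witness states that $\langle\psi|\rho|\psi\rangle\le\Lambda$ for biseparable $\rho$ [1].

Each party intends to measure a Hermitian operator basis $P_0=\mathbb 1,P_1,\dots,P_{D^2-1}$ with $\operatorname{tr}(P_aP_b)=D\delta_{ab}$. The basis may depend on the party. We put $\tilde P_0=\mathbb 1$ and assume only that the lab observables obey

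$$
\operatorname{tr}\tilde P_a=0,\qquad \operatorname{tr}\tilde P_a^2\le D\qquad(a\ge1). \tag{5}
$$

This covers measurements in arbitrarily wrong bases, and all unbiased qubit measurements.

Write $P_{\vec a}=P_{a_1}\otimes\dots\otimes P_{a_n}$, and let $r_{\vec a}=\langle\tilde P_{a_1}\otimes\dots\otimes\tilde P_{a_n}\rangle$ be the observed correlators. Choose weights $\kappa_{\vec a}\ge0$ that depend only on the support $\{j:a_j\neq0\}$, with $\kappa_{\vec 0}=0$. From the data, form

$$
W=D^{-n}\sum_{\vec a}\kappa_{\vec a}r_{\vec a}P_{\vec a},\qquad
\Omega=D^{-n}\sum_{\vec a}\kappa_{\vec a}r_{\vec a}^2,\qquad
(K_j)_{ab}=\frac{1}{D^n\Omega}\sum_{\vec c}\kappa_{a\vec c}\,r_{a\vec c}\,r_{b\vec c}. \tag{6}
$$

Here $a,b\ge1$ are indices of party $j$, the string $\vec c$ collects the other indices, and we assume $\Omega>0$. Misalignment is revealed by the off-diagonal parts of the positive semidefinite matrices $K_j$. We quantify these by

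$$
C=\sum_{j=1}^n\Big[\operatorname{tr}(K_j\ln K_j)-\sum_a(K_j)_{aa}\ln(K_j)_{aa}\Big], \tag{7}
$$

which vanishes when all $K_j$ are diagonal. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, define

$$
L=D^{-n}+\Omega\,e^{-C/2}-\big\|\psi-D^{-n}\mathbb 1-W\big\|_2 . \tag{8}
$$

Suppose that $\rho$ is a mixture of pure states, each of Schmidt rank at most $k$ across some bipartition. Then, for all measurements obeying (5) and all weights,

$$
L\le k\Lambda . \tag{9}
$$

For $k=1$ this is the ideal biseparable bound. For the $D$-level GHZ state it equals $k/D$, the ideal bound used to certify the dimensionality of GME [16].

For qubits, $L$ also bounds the fidelity. If the unbiased measurements are $\varepsilon$-close to their targets with $\varepsilon\le9\%$, then every state $\rho$ obeys

$$
\max_{U=U_1\otimes\dots\otimes U_n}\langle\psi|U\rho U^\dagger|\psi\rangle\ge L . \tag{10}
$$

Both statements are proved in Appendix D.

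These bounds lose nothing under white noise or local depolarising noise. The ideal data are then $r_{\vec a}=v_{\vec a}\langle\psi|P_{\vec a}|\psi\rangle$, where $v_{\vec a}>0$ depends only on the support. The choice $\kappa_{\vec a}=1/v_{\vec a}$ for $\vec a\ne\vec0$ makes the last term of (8) vanish. Changing the target basis of party $j$ conjugates $K_j$ by an arbitrary orthogonal matrix and leaves the other matrices unchanged. The target bases can therefore be chosen so that $C=0$, and for white noise this choice does not depend on the visibility. Then $L$ equals the true fidelity. Hence every pure GME state can be certified without calibration, down to the threshold of its ideal fidelity witness.

For connected qubit graph states the Pauli bases already give $C=0$, because two stabilisers never differ on exactly one qubit. Unlike (3), this test needs tomographically complete data, and for other kinds of noise $L$ can be smaller than the true fidelity.

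***Robustness comparison.—*** As in Ref. [6], we distinguish two situations. In the first, the devices are accurate, but the experimenter only knows that they are $\varepsilon$-close. In the second, they are the least favourable unbiased $\varepsilon$-close devices. Appendix E shows that even then, for fixed $n$, the threshold of (3) is at most

$$
v=\tfrac12+\tfrac32n\varepsilon+O(\varepsilon^{3/2}). \tag{11}
$$

The term of order $\sqrt\varepsilon$ is thus absent in both situations. The table lists visibility thresholds for $\rho_v$. Its last two columns use $n=4$ and $\varepsilon=0.5\%$, the values chosen for the comparison in Ref. [6].

| Criterion | Accurate devices, any $n$ | Accurate devices | Worst devices |
|---|---|---|---|
| Device-independent Mermin bound | $1/\sqrt2$ | 0.707 | 0.838 |
| Corrected Mermin bound (2) | $f(\varepsilon)/2$ | 0.566 | 0.670 |
| Inequality (3) | $1/2$ | 0.500 | at most 0.535 |

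Part of the gain in the last column comes from using $|m|$, which involves all $2^n$ combinations of settings, in place of $\operatorname{Re}m$, which involves half of them. However, the worst case of (3) is better here than even the best case of (2).

***Conclusions.—*** For fixed qubit measurements, not knowing their alignment costs no visibility in the Mermin test. The data themselves show whether misalignment could explain a violation. For unbiased measurements, the same holds for the fidelity witness of any pure state under depolarising noise. This answers the question of Ref. [11] positively for fixed measurements obeying (5), although not for the attacks with shared randomness that are also considered there.

The constants in cases (b) and (c) have not been optimised. It remains open whether (9) has an equally strong version that uses few settings or allows unknown biases.

## Appendix A: Proof of the main inequality for unbiased measurements

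We construct a linear inequality whose coefficients depend on the unknown measurements, and then eliminate these coefficients. We write $[n]=\{1,\dots,n\}$, $\bar S=[n]\setminus S$, $t^S=\prod_{j\in S}t_j$ and $\sigma_\pm=(X\pm iY)/2$.

*Normal form.* Let $\vec a_x,\vec a_y$ be the Bloch vectors of one party. Choose a phase $\phi$ such that $\vec p+i\vec p\,'=e^{-i\phi}(\vec a_x+i\vec a_y)$ has a nonnegative bilinear square. Then $\vec p\perp\vec p\,'$ and $|\vec p|\ge|\vec p\,'|$. A local unitary, which preserves biseparability, aligns these vectors with the $x$ and $y$ axes. Therefore

$$
B_j=e^{i\phi_j}\eta_j\frac{\sigma_++t_j\sigma_-}{\sqrt{1+t_j^2}},\qquad 0\le t_j\le1,\qquad \eta_j^2=\frac{|\vec a_{j,x}|^2+|\vec a_{j,y}|^2}{2}\le1. \tag{A1}
$$

Define

$$
H=\prod_j\eta_j,\qquad Q=\prod_j\sqrt{1+t_j^2},\qquad \tau=\sum_jt_j^2,\qquad \lambda_j=\frac{e^{2i\phi_j}t_j}{1+\tau}.
$$

Note that $\|\lambda\|^2=\tau/(1+\tau)^2\le1/4$.

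Let $z_S$ be the expectation of the product with $\sigma_-$ on $S$ and $\sigma_+$ on $\bar S$. Up to the common phase $e^{i\sum_k\phi_k}$, we have $m=(H/Q)\sum_St^Sz_S$. The quantity $e^{2i\phi_j}t_jm_j$ has the same expansion, with an extra factor $t_j^2$ in the terms where $j\notin S$. Hence $\ell=m-\sum_j\lambda_jm_j$ satisfies

$$
|\ell|=\frac{H}{Q(1+\tau)}\Big|\sum_SE_Sz_S\Big|,\qquad E_S=t^S\Big[1-\sum_{j\in S}(1-t_j^2)\Big]. \tag{A2}
$$

*Constraints on the state.* The numbers $z_S=z_{\bar S}^*$ are the antidiagonal elements of $\rho$. We use two standard facts about them [17].

- By positivity, $|z_S|$ is at most the mean of the two associated diagonal elements. So the sum of $|z_S|$ over unordered pairs $\{S,\bar S\}$ is at most $1/2$.
- For a state that factorises across a bipartition, $z_S$ is a product of two off-diagonal elements of density matrices. So $|z_S|\le1/4$, and by convexity this holds for all biseparable states.

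It follows that $|\sum_SE_Sz_S|$ is at most one quarter of the sum of the two largest weights $w_S=|E_S|+|E_{\bar S}|$, taken over distinct unordered pairs.

**Lemma.** Let $n\ge3$, $\chi(\tau)=\tau^2/(1+\tau)$ and $R=Q[1+\chi(\tau)]$. For any two distinct unordered pairs, $w_S+w_T\le R$.

*Proof.* Clearly $E_S\le t^S$. For the other direction, apply the inequality $y\le2e^{y/2-1}$ to $y=\sum_{j\in S}(1-t_j^2)-1$. Since $te^{(1-t^2)/2}\le1$, we obtain

$$
-E_S\le2e^{-3/2}\prod_{j\in J}t_je^{(1-t_j^2)/2}\qquad\text{for every }J\subseteq S. \tag{A3}
$$

Put $u_{\{j\}}=t_j^3$. For $|S|\ge2$, let $u_S$ be the product of the two largest $t_j$ with $j\in S$. Then

$$
|E_S|\le u_S\le1\qquad(S\ne\emptyset). \tag{A4}
$$

For $|S|\le2$ this is immediate from (A2). For $|S|\ge3$, let $J$ index the three largest values, and call the smallest of them $t$. Then (A3) gives $-E_S\le 2te^{-3t^2/2}u_S\le 2u_S/\sqrt{3e}\le u_S$.

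For $|S|\ge2$ we also have

$$
1+u_S\le\prod_{j\in S}\sqrt{1+t_j^2},\qquad 2u_S\le\sum_{j\in S}t_j^2 . \tag{A5}
$$

We claim that every nonempty proper subset $S$ obeys

$$
1+u_S+u_{\bar S}+\max\{|E_{[n]}|,\,u_Su_{\bar S}\}\le R . \tag{A6}
$$

*Case 1: both $S$ and $\bar S$ have at least two elements.* Then $E_{[n]}\le t^{[n]}\le u_Su_{\bar S}$. Taking $J=\emptyset$ in (A3) gives $-E_{[n]}\le1/2$. Taking $|J|=4$ and using the inequality of arithmetic and geometric means gives $-E_{[n]}\le2e^{1/2}(\tau/4)^2\le\tau^2/2$. Thus

$$
-E_{[n]}\le\tfrac12\min(1,\tau^2)\le\chi(\tau).
$$

By (A5), the left side of (A6) is at most $(1+u_S)(1+u_{\bar S})+\chi(\tau)\le Q+\chi(\tau)\le R$.

*Case 2: one of the two sets, say $S=\{j\}$, is a singleton.* Here $|\bar S|\ge2$. Put $s=t_j$, $u=u_{\bar S}$, $x=\sqrt{1+s^2}$ and $y=s^2+2u$.

In (A3), let $J$ consist of $j$ and the two indices that define $u$. Together with $E_{[n]}\le su$, this gives $|E_{[n]}|\le2su$. So the left side of (A6) is at most $1+u+sy$.

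By (A5), $Q\ge x(1+u)$ and $\tau\ge y$. Since $\chi$ is increasing,

$$
\begin{aligned}
R-(1+u)&\ge(1+u)\Big[x-1+\frac{xy^2}{1+y}\Big]\ge2(1+u)\,y\sqrt{\frac{x(x-1)}{1+y}}\\
&\ge2y\sqrt{\frac{x-1}{x}}=\frac{2sy}{\sqrt{x(x+1)}}\ge sy .
\end{aligned}
$$

The second line uses $1+y=x^2+2u\le x^2(1+u)^2$ and then $x\le\sqrt2$. This proves (A6).

Since $w_\emptyset=1+|E_{[n]}|$, Eqs. (A4) and (A6) give $w_\emptyset+w_S\le R$ for every nonempty proper $S$. They also give

$$
2w_S\le2(u_S+u_{\bar S})\le(1+u_S)(1+u_{\bar S})\le R,
$$

which covers all remaining choices of two pairs. ∎

Inserting the Lemma into (A2) yields

$$
|\ell|\le\frac H4\,\frac{1+\tau+\tau^2}{(1+\tau)^2}=\frac H4\big(1-\|\lambda\|^2\big). \tag{A7}
$$

As $H\le1$, we conclude that

$$
|m|\le\frac14+\sum_j\Big(|\lambda_j||m_j|-\frac{|\lambda_j|^2}4\Big)\le\frac14+\sum_j|m_j|^2, \tag{A8}
$$

which is (3).

## Appendix B: Measurements with unknown bias

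Write $B_j=B_j^0+\gamma_j\mathbb 1$, where $B_j^0$ is traceless and $\gamma_j=(\mu_{j,x}+i\mu_{j,y})/2$. Put

$$
g_j=\tfrac12(|\mu_{j,x}|+|\mu_{j,y}|)\ge|\gamma_j|,\qquad h=\sum_jg_j .
$$

Let $\bar\mu$ be an upper bound on all $|\mu|$. Define $\eta_j$, $H$ and $\lambda_j$ from the operators $B_j^0$ as in Appendix A.

The condition $|\vec a|\le1-|\mu|$ gives $\eta_j^2\le1-(2-\bar\mu)g_j$ and $\operatorname{tr}B_j^\dagger B_j\le1-2(1-\bar\mu)g_j$. Consequently,

$$
H\le e^{-(1-\bar\mu/2)h},\qquad |m|\le\prod_j\|B_j\|_2\le e^{-(1-\bar\mu)h}. \tag{B1}
$$

Let $\ell=m-\sum_j\lambda_jm_j$, and let $\ell^0$ be the same expression with every $B_j$ replaced by $B^0_j$. Then $\ell^0$ obeys (A7).

Expand $\ell^0$ using $B_j^0=B_j-\gamma_j\mathbb 1$, and group the terms by the set $U$ of parties that contribute a scalar. The term $U=\emptyset$ is $\ell$. For a nonempty proper set $U$ with complement $V$, the term has modulus at most

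$$
g^U\Big[|m^V|+\sum_{j\in U}|\lambda_j||m^V|+\sum_{j\in V}|\lambda_j||m_j^V|\Big]
\le g^U\xi\Big(1+\frac{\sqrt{|U|}}2\Big)\le g^U\xi\,\frac{5+|U|}4 .
$$

Here we used the Cauchy–Schwarz inequality and $\|\lambda\|\le1/2$. Since $\sum_{|U|=k}g^U\le h^k/k!$, these terms sum to at most $\xi\Phi(h)$, where

$$
\Phi(h)=\tfrac14\big[5(e^h-1)+he^h\big].
$$

The term $U=[n]$ has modulus at most $c=(1+\sqrt n/2)\prod_j|\gamma_j|$. Each $|\gamma_j|$ is at most $\bar\mu/\sqrt2$, and the smallest is at most $h/n$. For $n\ge3$ this implies

$$
c\le\Big(1+\frac{\sqrt3}2\Big)\frac{\bar\mu^2}2\min\Big\{\frac{\bar\mu}{\sqrt2},\frac h3\Big\}. \tag{B2}
$$

Using $1-\|\lambda\|^2\ge3/4$, we arrive at

$$
|\ell|\le\tfrac14(1-\|\lambda\|^2)-\tfrac3{16}(1-H)+\xi\Phi(h)+c .
$$

So (A8) follows whenever

$$
\tfrac3{16}\big(1-e^{-(1-\bar\mu/2)h}\big)\ge\xi\Phi(h)+c . \tag{B3}
$$

*Case (b).* Taking singletons in the definition of $\xi$ shows that every single-party mean has modulus at most $\sqrt2\,\xi$. Hence $|\mu|\le|\vec a|+\sqrt2\,\xi\le1-|\mu|+\sqrt2\,\xi$, and we can take $\bar\mu=0.5025$.

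If $h\ge2.8$, then (B1) gives $|m|<1/4$, and (3) holds. Otherwise we use (B2), which gives $c\le0.084\min(1,h)$. It then suffices that

$$
\tfrac3{16}(1-e^{-0.748h})-0.084\min(1,h)-\Phi(h)/400\ge0\qquad(0\le h\le2.8).
$$

This function is concave on $[0,1]$ and on $[1,2.8]$. It vanishes at $h=0$, exceeds $0.007$ at $h=1$, and exceeds $0.003$ at $h=2.8$. It is therefore nonnegative.

*Case (c).* Closeness implies $|\vec a|\ge1-2\varepsilon$, and so $|\mu|\le2\varepsilon$. We can take $\bar\mu=1/30$, and we have $h\le2n\varepsilon\le0.1$ and $c\le h/1000$. The function

$$
\tfrac3{16}(1-e^{-0.98h})-h/1000-\Phi(h)/10
$$

is concave, vanishes at $h=0$, and exceeds $0.001$ at $h=0.1$. This proves (B3).

## Appendix C: Biseparable strategies

For a set $S$ of qubits, let $|\varphi\rangle_S=(|0\cdots0\rangle+e^{i\varphi}|1\cdots1\rangle)/\sqrt2$. We use the biseparable states $|S,\varphi\rangle=|\varphi\rangle_S\otimes|{-\varphi}\rangle_{\bar S}$.

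*Statements 1 and 3.* We symmetrise the strategy of Ref. [6]. Draw $k\in\{0,1,2,3\}$ uniformly and prepare $|\{1\},\varphi_k\rangle$ with $\varphi_k=\pi/4+k\pi/2$. With $q=1-2\varepsilon$, party 1 measures

$$
\tilde X=qX+(-1)^k\sqrt{1-q^2}\,Y,\qquad \tilde Y=qY+(-1)^k\sqrt{1-q^2}\,X .
$$

All other parties measure ideally.

The outcome probabilities are determined by the expectations of products of $\mathbb 1$, $B_j$ and $B_j^\dagger$. For party 1, $\langle B_1\rangle=f(\varepsilon)e^{i\varphi_k}/2$. For the others, the only nontrivial moments that do not vanish are $\langle B_2\cdots B_n\rangle=e^{-i\varphi_k}/2$ and its conjugate.

Averaging over $k$ removes all terms proportional to $e^{\pm i\varphi_k}$ or $e^{\pm2i\varphi_k}$. Only $m=f(\varepsilon)/4$ and its conjugate remain. These are exactly the ideal statistics of $\rho_v$ at $v=f(\varepsilon)/2$. Smaller visibilities follow by mixing in the maximally mixed state.

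A valid linear inequality holds for each component of this mixture, and hence for the average. This proves statement 3. At $\varepsilon=0$ the measurements are ideal and independent of $k$, which proves statement 1.

*Statement 2.* Let $n\ge4$ and let $\theta>0$ be small. Parties 1 and 2 use $B=e^{i\pi/4}(\cos\theta\,\sigma_++\sin\theta\,\sigma_-)$, which describes two projective measurements. The other parties measure ideally.

Mix the states $|\{1\},0\rangle$, $|\{2\},0\rangle$ and $|\{1,2\},\pi/2\rangle$ with probabilities $2\theta$, $2\theta$ and $1-4\theta$. Up to complements, the nonzero antidiagonal elements are

$$
z_\emptyset=\tfrac14,\qquad z_{\{1\}}=z_{\{2\}}=\tfrac\theta2,\qquad z_{\{1,2\}}=-\tfrac{1-4\theta}4 .
$$

Therefore $m_j=0$ for $j\ge3$, and

$$
4|m|=\cos2\theta+2\theta\sin2\theta+4\theta\sin^2\theta,\qquad 4|m_1|=4|m_2|=2\theta(1+\sin2\theta).
$$

Both $|m|-1/4$ and $\sum_j|m_j|^2$ equal $\theta^2/2+O(\theta^3)$. Their ratio tends to one as $\theta\to0$, so no smaller coefficient is valid.

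## Appendix D: Proof of the bounds for arbitrary target states

By (5), the observables of party $j$ can be written as $\tilde P_a=\sum_{b\ge1}(M_j)_{ab}P_b$, where $M_j$ is real and $G_j=M_jM_j^T$ has diagonal entries at most $1$. Take a polar decomposition $M_j=G_j^{1/2}O_j$ with $O_j$ orthogonal.

Apply $\bigotimes_j(1\oplus O_j)$ to the vector of true correlators $\operatorname{tr}(\rho P_{\vec a})$, and call the result $r'$. Define $\rho'=D^{-n}\sum_{\vec a}r'_{\vec a}P_{\vec a}$. This operator need not be positive, but $\operatorname{tr}\rho'=1$ and $\|\rho'\|_2=\|\rho\|_2\le1$. The observed data are

$$
r=\Gamma r',\qquad \Gamma=\bigotimes_j\big(1\oplus G_j^{1/2}\big).
$$

*Step 1: $\operatorname{tr}(W\rho')\ge\Omega e^{-C/2}$.* We may assume $G_j>0$. Otherwise replace $G_j$ by $(1-s)G_j+s\mathbb 1$ at fixed $r'$ and $\kappa$, and let $s\to0$, since both sides are continuous.

The weights depend only on supports, so they commute with $\Gamma$. For the unit vector with entries $u_{\vec a}=\sqrt{\kappa_{\vec a}/(D^n\Omega)}\;r_{\vec a}$, Jensen's inequality gives

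$$
\operatorname{tr}(W\rho')=\Omega\,u^T\Gamma^{-1}u\ge\Omega\,e^{-u^T(\ln\Gamma)u}=\Omega\exp\Big[-\frac12\sum_j\operatorname{tr}(K_j\ln G_j)\Big]. \tag{D1}
$$

The last equality holds because $\ln\Gamma$ is a sum of single-party terms. This use of convexity is familiar from the Kempf–Ness theorem [18].

Now drop the index $j$. Suppose that $K>0$, let $\Delta$ be its diagonal part, and put $A=\exp(\ln G+\ln\Delta)$. The Golden–Thompson inequality gives $\operatorname{tr}A\le\operatorname{tr}(G\Delta)\le\operatorname{tr}K$. Klein's inequality then gives $\operatorname{tr}K(\ln K-\ln A)\ge\operatorname{tr}K-\operatorname{tr}A\ge0$. In other words,

$$
\operatorname{tr}(K\ln G)\le\operatorname{tr}(K\ln K)-\sum_aK_{aa}\ln K_{aa}. \tag{D2}
$$

This extends to singular $K$ by continuity. Inserting (D2) into (D1) completes the step.

*Step 2: $\operatorname{tr}(\psi\rho')\ge L$.* By Step 1, the Cauchy–Schwarz inequality and $\|\rho'\|_2\le1$,

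$$
\operatorname{tr}(\psi\rho')=D^{-n}+\operatorname{tr}(W\rho')+\operatorname{tr}\big[(\psi-D^{-n}\mathbb 1-W)\rho'\big]\ge L. \tag{D3}
$$

*Step 3: proof of (9).* We use the operator Schmidt decomposition, as in Ref. [19]. The map $\rho\mapsto\rho'$ is linear, so it suffices to bound $\operatorname{tr}(\psi\rho')$ for a pure state $\rho$ of Schmidt rank at most $k$ across some bipartition.

Arrange its correlators, multiplied by $D^{-n/2}$, into a matrix $T_\rho$ whose rows and columns refer to the two sides. If $p_i$ are the squared Schmidt coefficients, the nonzero singular values of $T_\rho$ are $\sqrt{p_ip_l}$. Hence $\|T_\rho\|_1=(\sum_i\sqrt{p_i})^2\le k$. In the same way, $\|T_\psi\|_\infty\le\Lambda$.

Passing from $\rho$ to $\rho'$ multiplies $T_\rho$ by orthogonal matrices on both sides. Therefore

$$
\operatorname{tr}(\psi\rho')=\operatorname{tr}(T_\psi^TT_{\rho'})\le\|T_\psi\|_\infty\|T_\rho\|_1\le k\Lambda .
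$$

Together with (D3), this proves (9).

*Step 4: proof of (10).* For qubits with $\varepsilon\le9\%$, each $M_j$ has rows of norm at most $1$ and diagonal entries at least $0.82>\sqrt{2/3}$. Such matrices form a convex set that contains the identity.

None of them is singular. Indeed, if $Mx=0$ for a unit vector $x$, choose $a$ with $x_a^2\ge1/3$. Row $a$ is orthogonal to $x$, so $M_{aa}\le\sqrt{1-x_a^2}\le\sqrt{2/3}$, which is a contradiction.

Thus $\det M_j>0$ and $O_j\in SO(3)$. It follows that $\rho'=U\rho U^\dagger$ for a product unitary $U$, and (D3) gives (10).

## Appendix E: Noise tolerance with misaligned devices

Let the measurements be unbiased and $\varepsilon$-close to $X$ and $Y$, with $\varepsilon\le1/2$. Put $q=1-2\varepsilon$ and $s=\sqrt{1-q^2}$. In the basis of the GHZ state, write $B_j=\alpha_j\sigma_++\beta_j\sigma_-+\zeta_jZ$.

Closeness gives $\operatorname{Re}\alpha_j\ge q$. Moreover, $|\alpha_j|^2+|\beta_j|^2+2|\zeta_j|^2=\operatorname{tr}B_j^\dagger B_j\le1$. Hence $|\beta_j|\le s$ and $|\zeta_j|\le s/\sqrt2$. For the state $\rho_v$,

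$$
m=\frac v2\Big[\prod_j\alpha_j+\prod_j\beta_j+\big(1+(-1)^n\big)\prod_j\zeta_j\Big].
$$

The correlator $m_j$ follows by replacing $(\alpha_j,\beta_j,\zeta_j)$ with $(\beta_j^*,\alpha_j^*,\zeta_j^*)$. Therefore

$$
|m|-\sum_j|m_j|^2\ge\frac v2q^n-s^n-n\Big[\frac v2(s+s^{n-1})+s^n\Big]^2 . \tag{E1}
$$

Setting the right side equal to $1/4$ and expanding in $\varepsilon$ gives (11).

For $n=4$ and $\varepsilon=0.005$, the right side of (E1) exceeds $0.2505$ at $v=0.535$ and exceeds $0.45$ at $v=1$. It is concave in $v$, so (3) is violated on the whole interval.

The other worst-case entries of the table follow from the noise analysis of Ref. [6]. There the four-qubit Mermin value is reduced in the worst case by the factor $1-8q^4{}^{/2}+8q^4=1-8q^2+8q^4\approx0.844$, so the thresholds for accurate devices are divided by this factor.
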